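\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{para}{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Resonance and subgroups of prime index]
{Resonance and prime index subgroups\\ of second nilpotent quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matei and Suciu proved that the mod~$p$ resonance varieties of a
commutator-relators group $G$ with torsion-free $H_2(G)$ count the index~$p$
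normal subgroups of $G/G_3$ with a given abelianization. We give a short proof,
directly from the definition of the cup product. Taking commutators with one
fixed element identifies the dual of the torsion in such an abelianization with
the annihilator of the defining class, modulo that class. The only hypothesis
needed is that $H_1(G)$ be free abelian of finite rank.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{para}
Let $G$ be a group with abelianization $\Z^n$. Write $G_2=[G,G]$ and
$G_3=[G,G_2]$, fix a prime $p$, and put $\Z_p=\Z/p\Z$. A non-zero class
$\lambda\in H^1(G,\Z_p)$ determines two objects:
\begin{enumerate}
\item[(I)] the subgroup $K_\lambda=\ker(\lambda\colon G/G_3\to\Z_p)$;
\item[(II)] the subspace
$\Ann(\lambda)=\{v\in H^1(G,\Z_p)\mid \lambda\cup v=0\}$.
\end{enumerate}
The first leads to the invariants
\[
\nu_{p,d}(G/G_3)=\#\bigl\{K\lhd G/G_3 \bigm| [G/G_3:K]=p,\
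\dim_{\Z_p}(\Tors H_1(K))\otimes\Z_p=d\bigr\},
\]
and the second to the projectivized resonance varieties $\PP_d(G,\Z_p)$.
The main theorem of Matei and Suciu \cite[Theorem~4.19]{MS} connects the two.
It asserts that
\begin{equation}
\label{eq:main}
\nu_{p,d}(G/G_3)=\#\bigl(\PP_d(G,\Z_p)\setminus\PP_{d+1}(G,\Z_p)\bigr),
\end{equation}
provided $H_2(G)$ is torsion-free and $G$ is a commutator-relators group, that
is, has a finite presentation whose relators are products of commutators.
\end{para}

\begin{para}
The only earlier proof of \eqref{eq:main} known to us is the original one.
It presents $G/G_3$ by means of Hall's basic commutators, obtains a relation
matrix for $H_1(K_\lambda)\oplus\Z^{p-1}$ from the Fox calculus, and reduces the
$p\times p$ blocks of that matrix by integral row and column operations, until
the linearized Alexander matrix appears. A separate computation, based on a
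formula for cup products in terms of second Fox derivatives, shows that the same
matrix defines the resonance varieties.

We replace both computations by one explicit map. For a suitable $x\in G/G_3$
with $\lambda(x)=1$, the rule
\[
\phi\longmapsto \phi([x,\,\cdot\,])
\]
identifies the dual of $\Tors H_1(K_\lambda)$ with a complement to the line
$\Z_p\lambda$ in $\Ann(\lambda)$. Each direction comes down to one commutator
identity. We use only the cochain description of cup products and the
elementary divisor theorem for subgroups of $\Z^n$. The argument is the same for
all primes, and requires neither a presentation of $G$ nor a condition
on~$H_2(G)$.
\end{para}

\begin{para}
The underlying duality between cup products and commutators is classical.
Work of Sullivan \cite{Su} and Lambe \cite{La} identifies the dual of $G_2/G_3$
with the kernel of the cup product on $\bigwedge^2H^1$; see also
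\cite[\S1]{MS} and, for general coefficient rings, Beauville \cite{Be}. Dwyer
\cite{Dw} expressed the vanishing of cup and Massey products through
unitriangular representations. Closest to our method is a construction of Efrat
and Matzri \cite[\S3]{EM}, who write a cup product as a coboundary by extending
a character of an index~$p$ subgroup to a cochain. For $p=2$, Yoshinaga
\cite[Theorem~3.7]{Yo} derived from the transfer sequence a related formula, for
the mod~$2$ Betti numbers of double covers of arrangement complements.
None of these results is assumed below.
\end{para}

\begin{para}
Section~\ref{sec:cup} spells out what it means for a cup product to vanish.
Section~\ref{sec:sub} contains the proof of \eqref{eq:main}. In
Section~\ref{sec:app}, which is not needed for that proof, we recover the forms
of the theorem that are applied to arrangements in \cite{MS}.
\end{para}

\section{Cup products and resonance}
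\label{sec:cup}

In this section, we turn the condition $\lambda\cup v=0$ into a functional
equation. Throughout, $G/G_2\cong\Z^n$ and $[g,h]=ghg^{-1}h^{-1}$. Homology has
integer coefficients, and dimensions are taken over $\Z_p$.

\subsection{Vanishing cup products}
The elements of $H^1(G,\Z_p)$ are the homomorphisms $G\to\Z_p$. Up to a sign
convention, $\lambda\cup v$ is the class of the cocycle
$(g,h)\mapsto\lambda(g)v(h)$, and the coboundary of a function $f$ is
$(g,h)\mapsto f(g)+f(h)-f(gh)$; see \cite[III.1 and V.3]{Br}. Thus
$\lambda\cup v=0$ if and only if some function $f\colon G\to\Z_p$ satisfies
\begin{equation}
\label{eq:f}
f(gh)=f(g)+f(h)+\lambda(g)v(h)\qquad\text{for all } g,h\in G.
\end{equation}

\begin{lem}
\label{lem:comm}
If $f$ satisfies \eqref{eq:f}, then
\begin{equation}
\label{eq:comm}
f([g,h])=\lambda(g)v(h)-\lambda(h)v(g),
\end{equation}
and the restriction of $f$ to $\ker\lambda$ is a homomorphism vanishing
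on $G_3$.
\end{lem}

\begin{proof}
Since $gh=[g,h]\cdot hg$ and $\lambda([g,h])=0$, we have
$f([g,h])=f(gh)-f(hg)$, which gives \eqref{eq:comm}. By \eqref{eq:f}, the
function $f$ is additive on $\ker\lambda$. By \eqref{eq:comm}, it kills the
commutators $[g,h]$ with $h\in G_2$, and these generate $G_3$.
\end{proof}

\subsection{Resonance varieties}
\label{subsec:res}
Following Falk \cite{Fa} and Matei and Suciu \cite{MS}, set
\[
\RR_d(G,\Z_p)=\{\lambda\in H^1(G,\Z_p)\mid \dim\Ann(\lambda)\ge d+1\},
\]
and let $\PP_d(G,\Z_p)$ be the image of $\RR_d(G,\Z_p)\setminus\{0\}$ in the
projective space of $H^1(G,\Z_p)$.

We always have $\lambda\in\Ann(\lambda)$, even for $p=2$. Indeed, $G/G_2$ is
free abelian, so $\lambda$ lifts to a homomorphism $\ell\colon G\to\Z$, and
$f(g)=\binom{\ell(g)}{2}\bmod p$ solves \eqref{eq:f} with $v=\lambda$.

\section{Subgroups of prime index}
\label{sec:sub}

In this section, we locate the torsion in $H_1(K_\lambda)$, identify its dual,
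and deduce the counting formula.

\subsection{The torsion subgroup}
\label{subsec:setup}
Put $N=G/G_3$ and $C=G_2/G_3=[N,N]$. As $C$ is central in $N$, the commutator
map $N\times N\to C$ is a homomorphism in each variable. We identify
$H^1(G,\Z_p)$ with $\Hom(N,\Z_p)$.

Fix $\lambda\ne0$, and let $K=K_\lambda$. Then $K$ contains $C$, and $K/C$ has
index $p$ in $N/C\cong\Z^n$. By the elementary divisor theorem, there are
$x,y_2,\dots,y_n\in N$ which give a basis of $N/C$, and such that
$x^p,y_2,\dots,y_n$ give a basis of $K/C$. Rescaling $\lambda$ changes neither
$K$ nor $\Ann(\lambda)$, so we may assume that $\lambda(x)=1$. Set
\[
T=C/[K,K].
\]

\begin{lem}
\label{lem:tors}
The group $T$ is a $\Z_p$-vector space, spanned by the classes of
$[x,y_2],\dots,[x,y_n]$. Moreover, $H_1(K)=\Z^n\oplus T$, where the free summand
has basis $x^p,y_2,\dots,y_n$.
\end{lem}

\begin{proof}
The group $C$ is generated by the commutators $[x,y_i]$ and $[y_i,y_j]$. Those
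of the second kind lie in $[K,K]$, and so does $[x,y_i]^p=[x^p,y_i]$. This proves
the first claim. For the second, the chosen basis of $K/C$ splits the exact
sequence $0\to T\to H_1(K)\to K/C\to0$.
\end{proof}

\subsection{Torsion and annihilators}
For $\phi\in\Hom(T,\Z_p)$, define a homomorphism $v_\phi\colon N\to\Z_p$ by
\[
v_\phi(g)=\phi([x,g]).
\]
The cochain built in the next proof is a variant of the one in
\cite[\S3]{EM}.

\begin{prop}
\label{prop:dual}
The map $\phi\mapsto v_\phi$ is an isomorphism
\[
\Hom(T,\Z_p)\xrightarrow{\ \cong\ }\{v\in\Ann(\lambda)\mid v(x)=0\}.
\]
\end{prop}

\begin{proof}
The map is linear, and $v_\phi(x)=0$. It is injective, since the commutators
$[x,y_i]$ span $T$.

Let us check that $\lambda\cup v_\phi=0$. By Lemma~\ref{lem:tors}, we may extend
$\phi$ to a homomorphism $\phi\colon K\to\Z_p$ with $\phi(x^p)=0$. Every element
of $N$ can be written as $kx^i$, with $i\in\Z$ and $k\in K$, and $k$ is unique up
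to right multiplication by a power of $x^p$. Hence
\[
f(kx^i)=\phi(k)
\]
is a well-defined function on $N$. For $g=kx^i$ and $h=k'x^j$, we have
\[
gh=k\,[x^i,k']\,k'\,x^{i+j}=k\,[x,h]^i\,k'\,x^{i+j},
\]
and so $f(gh)=f(g)+i\,v_\phi(h)+f(h)$. Since $\lambda(g)=i\bmod p$, the pullback
of $f$ to $G$ solves \eqref{eq:f} with $v=v_\phi$.

Conversely, suppose $\lambda\cup v=0$ and $v(x)=0$, and let $f$ solve
\eqref{eq:f}. By Lemma~\ref{lem:comm}, $f$ induces a homomorphism on $K$, hence
on $H_1(K)$. Let $\phi$ be its restriction to $T$. Formula \eqref{eq:comm} gives
$v_\phi(h)=\lambda(x)v(h)-\lambda(h)v(x)=v(h)$, for all $h\in N$.
\end{proof}

\subsection{The counting formula}
A commutator-relators group on $n$ generators has abelianization $\Z^n$. The
following statement therefore contains \cite[Theorem~4.19]{MS}.

\begin{thm}
\label{thm:main}
Let $G$ be any group with $G/G_2\cong\Z^n$, and let $p$ be a prime. For every
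non-zero $\lambda\in H^1(G,\Z_p)$,
\begin{equation}
\label{eq:h1}
H_1(K_\lambda)\cong\Z^n\oplus\Z_p^{\,\dim\Ann(\lambda)-1}.
\end{equation}
Consequently, for every $d\ge0$,
\[
\nu_{p,d}(G/G_3)=\#\bigl(\PP_d(G,\Z_p)\setminus\PP_{d+1}(G,\Z_p)\bigr).
\]
\end{thm}

\begin{proof}
Normalize $\lambda$ as in \ref{subsec:setup}. Since $\lambda\in\Ann(\lambda)$ and
$\lambda(x)=1$, the condition $v(x)=0$ defines a hyperplane in $\Ann(\lambda)$.
By Proposition~\ref{prop:dual}, $\dim T=\dim\Ann(\lambda)-1$, and \eqref{eq:h1}
follows from Lemma~\ref{lem:tors}.

The index $p$ normal subgroups of $G/G_3$ are the subgroups $K_\lambda$, and
$K_\lambda=K_{\lambda'}$ exactly when $\lambda$ and $\lambda'$ are proportional.
By \eqref{eq:h1}, then, $\nu_{p,d}(G/G_3)$ counts the projective points
$[\lambda]$ with $\dim\Ann(\lambda)=d+1$. These are the points of
$\PP_d\setminus\PP_{d+1}$.
\end{proof}

\section{Spaces and presentations}
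\label{sec:app}

In this section, we restate Theorem~\ref{thm:main} in terms of the cohomology
ring of a space, and in terms of the relators of a group. We close with two
examples.

\subsection{Spaces}
For a space $X$, define $\PP_d(X,\Z_p)$ as in \ref{subsec:res}, using cup
products in $H^*(X,\Z_p)$. The next corollary covers complements of complex
hyperplane arrangements, of links in the $3$-sphere, and of arrangements of
transverse planes in $\mathbb{R}^4$.

\begin{cor}
If $X$ is homotopy equivalent to a connected CW-complex, $H_1(X)\cong\Z^n$, and
$G=\pi_1(X)$, then
\[
\nu_{p,d}(G/G_3)=\#\bigl(\PP_d(X,\Z_p)\setminus\PP_{d+1}(X,\Z_p)\bigr).
\]
\end{cor}

\begin{proof}
Killing the higher homotopy groups of $X$ requires only cells of dimension at
least $3$. Hence the ring map $H^*(G,\Z_p)\to H^*(X,\Z_p)$ is bijective in
degree~$1$ and injective in degree~$2$. So $\Ann(\lambda)$ is the same in both
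rings, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Presentations}
Let $\F$ be free on $x_1,\dots,x_n$, and let $G$ be its quotient by relators
$r_1,\dots,r_m\in[\F,\F]$. Write
\[
r_k\equiv\prod_{i<j}[x_i,x_j]^{c^k_{ij}}\pmod{\F_3},
\]
and put $c^k_{ji}=-c^k_{ij}$ and $c^k_{ii}=0$. Give a class $\lambda$ the
coordinates $\lambda_i=\lambda(x_i)$. The linearized Alexander matrix of
\cite{MS}, evaluated at $\lambda$, has entries
$M(\lambda)_{k,j}=\sum_i c^k_{ij}\lambda_i$. We now recover the rank formula of
\cite[Theorem~4.16]{MS}, using the simplest case of Dwyer's
representations~\cite{Dw}.

\begin{cor}
\label{cor:matrix}
For $G$ as above and $\lambda\ne0$, we have $\Ann(\lambda)=\ker M(\lambda)$, and
so $H_1(K_\lambda)\cong\Z^n\oplus\Z_p^{\,n-1-\rank M(\lambda)}$.
\end{cor}

\begin{proof}
Equation \eqref{eq:f} says precisely that
\[
g\longmapsto
\begin{pmatrix}1&\lambda(g)&f(g)\\0&1&v(g)\\0&0&1\end{pmatrix}
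\]
is a homomorphism. On the free group $\F$, such homomorphisms exist for all
$\lambda$ and $v$. For each of them, Lemma~\ref{lem:comm}, applied to $\F$, gives
\[
f(r_k)=\sum_{i<j}c^k_{ij}(\lambda_iv_j-\lambda_jv_i)=(M(\lambda)v)_k,
\]
while $\lambda(r_k)=v(r_k)=0$. Thus they descend to $G$ if and only if
$M(\lambda)v=0$. The second claim follows from \eqref{eq:h1}.
\end{proof}

\begin{example}
The complement of $n\ge3$ lines through the origin of $\C^2$ has group
$G=\langle x_1,\dots,x_n\mid [x_1,x_j],\ 2\le j\le n\rangle$. By
Corollary~\ref{cor:matrix}, $\Ann(\lambda)$ has equations
$\lambda_1v_j=\lambda_jv_1$. For $\lambda\ne0$, these define the line
$\Z_p\lambda$ if $\lambda_1\ne0$, and the hyperplane $v_1=0$ otherwise. Therefore
\[
\nu_{p,0}=p^{n-1},\qquad \nu_{p,n-2}=\frac{p^{n-1}-1}{p-1}.
\]
For $p=3$ and $n=4$, we get $27$ and $13$, in agreement with the row for
$\mathcal{A}(1234)$ in \cite[Table~1]{MS}.
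\end{example}

\begin{example}
The hypothesis on $G/G_2$ in Theorem~\ref{thm:main} cannot simply be omitted.
A cyclic group of order $p^2$ has $\nu_{p,1}=1$. Its first cohomology with
coefficients in $\Z_p$ is one-dimensional, however, so $\PP_1$ is empty.
\end{example}

\end{document}
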